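\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ct}{\mathcal{T}}
\newcommand{\cy}{\mathcal{Y}}
\newcommand{\supp}{\operatorname{supp}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}

\title{Schmidt's game, fractals, and a queue}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(t_n)$ be a lacunary sequence and $(y_n)$ a sequence in $\R/\Z$. Broderick, Bugeaud, Fishman, Kleinbock and Weiss proved that the set of $x$ for which the distance from $t_nx \bmod 1$ to $y_n$ is bounded away from zero, and every bi-Lipschitz image of this set, is winning for Schmidt's game on the support of any absolutely decaying measure. We give a short proof from the definitions, with the same winning parameter. Alice keeps the points she has to avoid in a queue, and at each turn she steps away from two of them: the oldest and the median.
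\end{abstract}
\maketitle

\section{Introduction}\label{intro}

Fix an integer $b\ge2$ and write $\pi$ for the projection of $\R$ onto $\T=\R/\Z$. Normality of a real number $x$ to base $b$ amounts to equidistribution of the sequence $\pi(b^nx)$, so it fails whenever this sequence misses an arc. Almost every number is normal to every base. Nevertheless, W.\ Schmidt \cite{S} showed that the numbers normal to no base form a set of Hausdorff dimension $1$. His tool was a game, recalled in \S\ref{game}, whose $\alpha$-winning sets have full dimension and are closed under countable intersections.

The powers of $b$ may be replaced by any {\sl lacunary\/} sequence, that is, a sequence $\ct=(t_n)$ of positive reals with $\inf_n t_{n+1}/t_n>1$. For such a sequence and points $\cy=(y_n)$ of $\T$, put
$$
\tilde E(\ct,\cy)=\Big\{x\in\R:\ \inf_{n\in\N}d\big(\pi(t_nx),y_n\big)>0\Big\},
$$
where $d$ denotes distance in $\T$ or in $\R$. When all $y_n$ are $0$, the full dimension of this set goes back to A.\ Pollington \cite{P} and B.\ de Mathan \cite{dM}, and its winning property to N.\ Moshchevitin \cite{M1,M2}. L.\ Fishman \cite{F} found that the game can also be played on fractals carrying an absolutely decaying measure (see \S\ref{measures}). These lines of work meet in the following result of Broderick, Bugeaud, Fishman, Kleinbock and Weiss.

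\begin{thm}[{\cite[Theorem 1.1]{BBFKW}}]\label{main}
Suppose that $\mu$ is a $(C,\gamma)$-absolutely decaying measure on $\R$, that $K=\supp\mu$, and that
\begin{equation}\label{alpha}
0<\alpha\le\frac14\Big(\frac1{3C}\Big)^{1/\gamma}.
\end{equation}
If $\ct$ is lacunary, $\cy$ is any sequence in $\T$, and $\varphi:\R\to\R$ is bi-Lipschitz, then $\varphi\big(\tilde E(\ct,\cy)\big)$ is $\alpha$-winning on $K$.
\end{thm}

One consequence drawn in \cite{BBFKW} is that the numbers normal to no base have dimension $\log2/\log3$ inside the middle third Cantor set. The purpose of this note is to give a simpler proof of Theorem \ref{main}.

The difficulty is as follows. Each index $n$ gives the player Alice one point to avoid. This point appears when the radius in the game is about $1/t_n$, and she must get away from it within a bounded number of turns. Up to $N$ points appear at each turn, and $N$ may be large, so she cannot take them one by one. The arguments known to us deal with this in one of two ways.

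The first uses blocks of turns. One shows that a single move escapes a fixed proportion of any finite set, so that logarithmically many moves escape all of it. The game is then cut into blocks, each spent on the points that appeared during the previous one. The length of a block and the number of points in it depend on each other and have to be chosen together. This is Moshchevitin's dichotomy method \cite{M1,M2}. It is followed in \cite{BBFKW} and in the multidimensional version \cite{BFK}, both of which also invoke Schmidt's intersection theorem to dispose of the first few indices.

The second uses weights. In the potential game of Fishman, Simmons and Urba\'nski, statements of this kind are quick to verify; see \cite[Proposition 2.7]{J} for a recent example. The work is then done by the passage to the absolute game \cite[Theorem C.8]{FSU}, which controls a sum of suitably small powers of radii, and by a further passage to Schmidt's game on $K$ \cite[\S4]{BFKRW}. Rosenfeld and Shen \cite{RS} give a very short weight argument on a tree, and use it to construct points of $\tilde E(\ct,\cy)$ when all $y_n$ are $0$.

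The proof below needs no blocks, no weights, no auxiliary game and no general theorem on winning sets. Alice puts the points in a queue and avoids just two of them at each turn. Avoiding the median halves the queue, so its length never exceeds $2N$. Avoiding the oldest point keeps the queue moving, so no point waits longer than $2N$ turns. Halving is Moshchevitin's idea, and serving the oldest job so that none waits forever is a commonplace of scheduling. What we have not seen elsewhere is their combination into a strategy for Schmidt's game.

In \S\ref{measures} we define absolute decay. In \S\ref{game} we give the rules of the game and check that Alice can avoid two points in one move. The theorem is proved in \S\ref{proofs}, and \S\ref{remarks} contains some complements.

\section{Absolutely decaying measures}\label{measures}

Throughout, $B(x,\rho)=[x-\rho,x+\rho]$. The following notion comes from \cite{KLW}; we use it in the form given in \cite{BBFKW}.

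\begin{defn}
A locally finite Borel measure $\mu$ on $\R$ is {\sl $(C,\gamma)$-absolutely decaying}, where $C,\gamma>0$, if for some $\rho_0>0$ the inequality
\begin{equation}\label{decay}
\mu\big(B(x,\rho)\cap B(y,\varepsilon\rho)\big)<C\varepsilon^\gamma\mu\big(B(x,\rho)\big)
\end{equation}
holds whenever $x\in\supp\mu$, $0<\rho\le\rho_0$, $y\in\R$ and $\varepsilon>0$.
\end{defn}

Lebesgue measure and the natural measure on the middle third Cantor set are examples. Taking $y=x$ and $\varepsilon=1$ shows that $C>1$, so \eqref{alpha} implies $\alpha<1/4$.

\section{Schmidt's game}\label{game}

Let $K\subset\R$ be closed and let $0<\alpha,\beta<1$. Bob opens the game with a point $x_1\in K$ and a radius $\rho_1>0$, which determines the radii $\rho_k=(\alpha\beta)^{k-1}\rho_1$. At turn $k=1,2,\dots$, Alice chooses $x_k'\in K$ and then Bob chooses $x_{k+1}\in K$, subject to
$$
B(x_k,\rho_k)\supset B(x_k',\alpha\rho_k)\supset B(x_{k+1},\rho_{k+1}).
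$$
These intervals shrink to a point $x_\infty\in K$. A set $S\subset\R$ is {\sl $\alpha$-winning on $K$\/} if, for every $\beta$, Alice has a strategy which forces $x_\infty\in S$.

The measure enters the proof only through the next observation. Like \cite[Lemma 3.2]{BFK}, it applies the decay condition to a smaller concentric ball.

\begin{lem}\label{two}
Let $K$ and $\alpha$ be as in Theorem \ref{main}, and suppose that $\rho_k\le\rho_0$. Given $a,m\in\R$, Alice has a legal move $x_k'$ such that $B(x_k',2\alpha\rho_k)$ contains neither $a$ nor $m$.
\end{lem}

\begin{proof}
Apply \eqref{decay} to $B=B(x_k,\rho_k/2)$ with $\varepsilon=4\alpha$. Since $C(4\alpha)^\gamma\le1/3$, each of $B(a,2\alpha\rho_k)$ and $B(m,2\alpha\rho_k)$ covers less than a third of the measure of $B$. The rest of $B$ has positive measure, so it contains a point $x_k'\in K$. The move is legal because $\alpha<1/2$.
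\end{proof}

\section{Proofs}\label{proofs}

A {\sl median\/} of a nonempty finite list of reals, repetitions allowed, is an entry $m$ such that at most half of the entries are smaller than $m$ and at most half are larger. An interval which misses $m$ lies on one side of it, and hence contains at most half of the entries.

\begin{proof}[Proof of Theorem \ref{main}]
Let $L$ be a bi-Lipschitz constant for $\varphi$ and put $Z_n=\{\varphi(u):\pi(t_nu)=y_n\}$. Then
\begin{equation}\label{sep}
|z-z'|\ge\frac1{Lt_n}\quad\text{for distinct }z,z'\in Z_n,
\end{equation}
and $t_n\,d\big(\varphi(u),Z_n\big)\le L\,d\big(\pi(t_nu),y_n\big)$ for all $u\in\R$. As $\varphi$ is onto, it suffices for Alice to force
\begin{equation}\label{goal}
\inf_n\,t_n\,d(x_\infty,Z_n)>0.
\end{equation}

Fix $\beta$. Alice plays arbitrarily until the radius is at most $\rho_0$, and we number the turns from there. Let $k(n)$ be the first turn $k$ with $4Lt_n\rho_k<1$. With $\theta=\min(\alpha\beta,\,4Lt_1\rho_1)$ we have
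\begin{equation}\label{scale}
\theta\le4Lt_n\rho_{k(n)}<1\quad\text{for all }n.
\end{equation}
Thus terms $t_n$ with the same $k(n)$ are within a factor $1/\theta$ of each other. By lacunarity there is an $N\in\N$ such that at most $N$ indices share any one value of $k(n)$.

Alice keeps a queue of points, initially empty. At turn $k$ she does three things.
\begin{enumerate}
\item For each $n$ with $k(n)=k$, she adds the points of $Z_n\cap B(x_k,2\rho_k)$ to the back of the queue. By \eqref{sep} and \eqref{scale} there is at most one such point for each $n$.
\item She plays the move $x_k'$ given by Lemma \ref{two}, where $a$ is the entry at the front of the queue and $m$ is a median of the queue. If the queue is empty, she plays $x_k'=x_k$.
\item She removes all entries lying outside $B(x_k',2\alpha\rho_k)$.
\end{enumerate}

Step (1) adds at most $N$ entries, and step (3) leaves at most half of the queue, because the interval misses $m$. By induction, {\it the queue never has more than $2N$ entries}. Step (3) also removes the front entry, so every entry that stays moves up at least one place. Hence {\it an entry added at turn $k$ is removed at some turn $j<k+2N$}.

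Now let $z\in Z_n$ and $k=k(n)$. If $z\notin B(x_k,2\rho_k)$, then $|x_\infty-z|>\rho_k$, since $x_\infty\in B(x_k,\rho_k)$. Otherwise $z$ joins the queue at turn $k$ and leaves it at a turn $j<k+2N$. Then $z\notin B(x_j',2\alpha\rho_j)$ while $x_\infty\in B(x_j',\alpha\rho_j)$, so $|x_\infty-z|>\alpha\rho_j$. In both cases $|x_\infty-z|>\rho_{k+2N}$, and \eqref{scale} gives
$$
t_n\,d(x_\infty,Z_n)\ge(\alpha\beta)^{2N}t_n\rho_{k(n)}\ge\frac{(\alpha\beta)^{2N}\theta}{4L}.
$$
This is \eqref{goal}.
\end{proof}

To force \eqref{goal}, Alice needed to know nothing about the sets $Z_n$ except \eqref{sep}; this is the generality of \cite[Theorem 4.1]{BFK} in dimension one. The same strategy therefore handles the set $\mathbf{BA}$ of badly approximable numbers, those $u$ with $\inf_{p\in\Z,\,q\in\N}q^2|u-p/q|>0$, which is treated by a separate argument in \cite{BBFKW}.

\begin{thm}[{\cite[Theorem 4.1]{BBFKW}}]
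With $K$, $\alpha$ and $\varphi$ as in Theorem \ref{main}, the set $\varphi(\mathbf{BA})$ is $\alpha$-winning on $K$.
\end{thm}

\begin{proof}
Take $t_n=4^n$ and $Z_n=\{\varphi(p/q):p\in\Z,\ 1\le q\le2^n\}$. Then \eqref{sep} holds, so Alice can make the infimum $c$ in \eqref{goal} positive. Given $p/q$, choose $n\in\N$ with $2^{n-1}\le q\le2^n$. Then
$|\varphi^{-1}(x_\infty)-p/q|\ge c/(4^nL)\ge c/(4Lq^2)$.
\end{proof}

\section{Related results and further remarks}\label{remarks}

\subsection{One point per turn}
Alice may also attend to the median and to the front entry on alternate turns. This allows a larger $\alpha$.

\begin{prop}\label{better}
Theorem \ref{main} remains true with \eqref{alpha} weakened to $0<\alpha<1/(1+C^{1/\gamma})$.
\end{prop}

\begin{proof}
Choose $\kappa\in(1,2]$ such that $\varepsilon=\kappa\alpha/(1-\alpha)$ satisfies $C\varepsilon^\gamma\le1$. By \eqref{decay}, no interval $B(y,\kappa\alpha\rho_k)$ carries the whole measure of $B\big(x_k,(1-\alpha)\rho_k\big)$. So for any $y$ there is a legal move with $y\notin B(x_k',\kappa\alpha\rho_k)$. Alice uses this in step (2), taking for $y$ a median when $k$ is odd and the front entry when $k$ is even. In step (3) she removes the entries outside $B(x_k',\kappa\alpha\rho_k)$.

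By induction at most $2N$ entries remain after each odd turn, so there are never more than $4N$. An entry $z$ added at turn $k$ is therefore removed at a turn $j<k+8N$, and $|x_\infty-z|>(\kappa-1)\alpha\rho_j$. It follows as before that $d(x_\infty,Z_n)\ge(\kappa-1)\rho_{k(n)+8N}$ for all $n$, and \eqref{scale} gives \eqref{goal}.
\end{proof}

This range contains the range $\alpha<1/(1+2C^{1/\gamma})$ of \cite{BFK}; the gain is due to the choice of $\kappa$ and not to the queue. Lebesgue measure is $(C,1)$-absolutely decaying for every $C>1$, so on $K=\R$ we recover every $\alpha<1/2$.

\subsection{The size of the infimum}
Our bound on the waiting time is linear in $N$, whereas blocks or weights give a logarithmic one. This has no bearing on the winning property, but those methods give a better numerical lower bound in \eqref{goal}. See \cite{RS} for estimates of this kind.

\subsection{Doing without the median}
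The order of the real line is not essential to step (2), since the median can be replaced by the averaging used in \cite{M2,BFK}. Let $B$ be as in the proof of Lemma \ref{two}, and let $A$ consist of the points of $B$ farther than $2\alpha\rho_k$ from the front entry, so that $\mu(A)>\frac23\mu(B)$. The $2\alpha\rho_k$-neighborhood of any entry covers less than a third of the measure of $B$, hence less than half of the measure of $A$. Some $x_k'\in A\cap K$ therefore lies in fewer than half of these neighborhoods. In this form the step also applies to a queue of hyperplanes in $\R^d$, for measures satisfying \eqref{decay} with neighborhoods of hyperplanes in place of $B(y,\varepsilon\rho)$.

\end{document}
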